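# A Short Proof of Pareto Stability and Weak Group Strategy-Proofness for Generalized Deferred Acceptance

Claude

*Autonomous unpublished manuscript*

## Abstract

Kawase and Sato showed that generalized deferred acceptance is weakly stable, Pareto efficient, and weakly group strategy-proof for workers in many-to-one markets with ties on both sides and gross substitutes firm preferences. Their proof passes through the competitive equilibria of an auxiliary market with imperfectly transferable utility. We prove the same theorem directly from the exchange axiom. We treat a worker's whole indifference class as one offer and show that withdrawing an accepted offer displaces no other offer and lets in at most one. Stability and efficiency then follow from one comparison each, and the incentive property follows by counting. The only outside result used is Murota's valuated matroid intersection algorithm, which is needed for the running time alone.

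## 1 Introduction

When workers and firms have ties in their preferences, breaking the ties before running deferred acceptance can produce a Pareto-dominated matching. Kawase and Sato [10] avoid this loss with a mechanism that keeps the ties. A worker applies to all firms in an indifference class at once, and the firms divide the applicants by serial dictatorship. For gross substitutes (GS) firm preferences, they prove that the mechanism is Pareto-stable and that no coalition of workers can misreport to the strict benefit of all its members.

The classical analysis of deferred acceptance appears to fail for this mechanism, as a small market shows. Firms $A$ and $B$ have one position each, both rank $\{a\}\succ\{b\}\succ\emptyset$, and $A$ chooses first. Worker $a$ applies to both firms, and worker $b$ applies to $B$. Then $A$ hires $a$ and $B$ hires $b$. If $a$ withdraws her application to $A$, then $B$ hires $a$ and rejects $b$. Thus, applications to individual firms are not substitutes.

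If $a$ withdraws both applications together, however, $b$ keeps her position. This reflects a general fact: entire indifference classes are substitutes. Our proof rests on this observation.

### 1.1 Our results

We give a short combinatorial proof of the main theorem of [10, Theorem 3.1], for the same mechanism and under the same assumptions (Theorem 3.1).

Each round of the mechanism maximizes one fixed GS function, taking at most one worker–firm pair from each offered indifference class. Our main tool describes how the maximizers respond when offers are withdrawn, or narrowed without removing a chosen pair (Lemma 4.3). It implies that rejections are final, which gives stability and efficiency. For incentives, we compare the truthful run and a manipulated run on one common family of offers. In that family, every worker who gains offers only her new firm. The truthful run bounds the size of an optimal set from above, and the manipulated run forces a larger size.

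The original proof constructs a market with transfers and invokes Schlegel's existence and incentive theorems for it [18]. It then bounds the equilibrium payoffs, proves their monotonicity in the outside payoffs, and identifies each round with a seller-optimal equilibrium. We need none of these steps, and we cite no theorem on stability or incentives.

### 1.2 Related work

The theorem and the mechanism are due to Kawase and Sato [10]. We also take from them the encoding of serial dictatorship by lexicographic weights and the implementation by valuated matroid intersection.

Domaniç, Lam, and Plaxton [1] treat each indifference class as a separate bidder in a unit-demand auction and show that a rejected bidder stays rejected. Our Lemma 5.2 is a GS version of that fact. They prove individual strategy-proofness this way, and turn to a market with transfers to handle coalitions [2]. Igarashi et al. [9] prove weak group strategy-proofness for a related round-robin procedure. In these works, firm preferences come from rankings of individual workers.

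With strict preferences, substitutability and the law of aggregate demand imply weak group strategy-proofness [6, 8]. Both conditions follow from GS [8, 17], and Lemma 4.3 is their counterpart for our offers. Kojima, Tamura, and Yokoo [13] represent all firms by one GS function, and Hatfield and Kominers [7] allow a choice to contain several contracts of one worker. We use both devices. Our counting argument follows the pattern of the blocking lemma [5], which examines the last proposals among the agents who gain.

Lemma 4.2 is a case of the known closure of GS functions under aggregation [15, Section 6.4]. We include a proof, merging two elements at a time as Kobayashi, Murota, and Tanaka [12] do.

## 2 Model

### 2.1 Ordinal matching market

Let $I=\{i_1,\dots,i_n\}$ be the workers and $J=\{j_1,\dots,j_m\}$ the firms, indexed before any reports are made. Worker $i$ reports a weak order $\succsim_i$ on $J\cup\{\varnothing\}$, where $\varnothing$ stands for being unmatched. Firm $j$ has a public weak order $\succsim_j$ on $2^I$.

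A *matching* is a set $\mu\subseteq I\times J$ with at most one pair for each worker. We write $\mu(i)\in J\cup\{\varnothing\}$ for the assignment of worker $i$ and $\mu(j)$ for the set of workers at firm $j$. A pair $(j,S)$ with $S\subseteq I$ *blocks* $\mu$ if $S\succ_j\mu(j)$ and $j\succ_i\mu(i)$ for all $i\in S\setminus\mu(j)$. A matching $\mu$ is

- *weakly stable* if $\mu(i)\succsim_i\varnothing$ for all $i$ and no pair blocks it (the case $S\subseteq\mu(j)$ covers individual rationality for firms);
- *Pareto efficient* if no matching is weakly better for all workers and firms and strictly better for one of them;
- *Pareto-stable* if it has both properties.

A mechanism is *worker weakly group strategy-proof (WGSP)* if no nonempty set of workers can misreport so that each member receives an assignment that she strictly prefers under her true preference.

### 2.2 Gross substitutes firm preferences

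A function $u\colon 2^V\to\mathbb R\cup\{-\infty\}$ on a finite set $V$, not identically $-\infty$, is *GS* if it satisfies the following exchange axiom. For all $X,Y$ of finite value and every $e\in X\setminus Y$, there is an $f$, either an element of $Y\setminus X$ or *nil*, such that

$$u(X)+u(Y)\le u(X-e+f)+u(Y+e-f). \tag{1}$$

Adding or removing nil leaves a set unchanged. The axiom is equivalent to the condition of Kelso and Crawford [4, 11]. It is plainly preserved by positive scaling, by adding an additive function, by restriction to a subset of $V$, and by sums over disjoint ground sets.

A *GS representation* of $\succsim_j$ is a GS function $v_j\colon 2^I\to\mathbb Z\cup\{-\infty\}$ with $v_j(\emptyset)=0$ such that $S\succsim_j S'$ exactly when $v_j(S)\ge v_j(S')$.

## 3 Generalized Deferred Acceptance

In this section, we recall the mechanism of [10] and state the theorem.

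A *tier* of worker $i$ is an indifference class of firms $j$ with $j\succsim_i\varnothing$. A *tier profile* $F$ gives each worker $i$ a set $F_i$ that is one of her tiers or is empty. Let $\mathcal M(F)$ be the set of matchings $\nu$ with $\nu(i)\in F_i\cup\{\varnothing\}$ for all $i$.

Starting from $\mathcal M(F)$, the agents $j_1,\dots,j_m,i_1,\dots,i_n$ take turns. Each discards all but its most preferred matchings among those that remain. Let $\mathcal M^*(F)$ be the set left at the end. Let $\Psi(F)$ be its member with the lexicographically least vector $(\nu(i_1),\dots,\nu(i_n))$, where entries are ordered as $j_1,\dots,j_m,\varnothing$.

> **Generalized Deferred Acceptance**
>
> **Step 1.** Start with every $F_i$ empty and every worker unmatched.
>
> **Step 2.** If no unmatched worker has an unvisited tier, output the current matching.
>
> **Step 3.** Each unmatched worker $i$ who has an unvisited tier replaces $F_i$ by her best such tier. Replace the current matching by $\Psi(F)$ and go to Step 2.

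A *round* is one execution of Step 3. Every round visits a new tier, so there are at most $nm$ rounds.

**Theorem 3.1** (Kawase and Sato [10]). *If every firm preference has a GS representation, then generalized deferred acceptance, with any fixed index orders, is worker WGSP and outputs a Pareto-stable matching. With value oracles for the representations, it can be run in strongly polynomial time.*

Section 4 proves the withdrawal lemma, and Section 5 derives Pareto stability and worker WGSP from it. Appendix A treats the running time.

## 4 Offers and Their Withdrawal

In this section, we define an objective that does not depend on the workers' reports and study its maximizers.

### 4.1 A common objective

Let $E=I\times(J\cup\{\varnothing\})$. A set $X\subseteq E$ may contain several pairs of one worker, and we write $X(j)=\{i:(i,j)\in X\}$. Put $K=2+\sum_{i,j}\max\{0,v_j(\{i\})\}$, and define

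$$v(X)=\sum_{r=1}^m K^{m-r}\,v_{j_r}(X(j_r)),\qquad \omega(X)=\sum_{(i_q,o)\in X}2^{-q},\qquad w=v+\omega .$$

The function $w$ is GS, and $w(\emptyset)=0$. The pairs $(i,\varnothing)$ contribute to $\omega$ but not to $v$.

An *offer* of worker $i$ is a nonempty subset of $\{i\}\times(J\cup\{\varnothing\})$. A *family* is a collection of pairwise disjoint offers. A set $X$ is *feasible* for a family $\mathcal A$ if $X\subseteq\bigcup\mathcal A$ and $X$ has at most one pair in each offer of $\mathcal A$. It is *optimal* for $\mathcal A$ if it maximizes $w$ among the feasible sets. Optimal sets have finite value because $\emptyset$ is feasible.

**Lemma 4.1.** *If a family has at most one offer of each worker, then all its optimal sets meet the same offers.*

*Proof.* For an optimal $X$, the number $v(X)$ is an integer and $0\le\omega(X)<1$. Hence the optimal value determines $\omega(X)$, whose binary digits show which workers occur in $X$. ∎

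### 4.2 The withdrawal lemma

We first show that the exchange axiom passes from pairs to offers. For a family $\mathcal A$ and $\mathcal S\subseteq\mathcal A$, let

$$g(\mathcal S)=\max\{w(X): X\text{ consists of one pair from each offer in }\mathcal S\}.$$

**Lemma 4.2.** *The function $g$ is GS on the ground set $\mathcal A$.*

*Proof.* We obtain $g$ from the restriction of $w$ to $\bigcup\mathcal A$ by repeatedly merging two elements of the same offer. Merging $a$ and $b$ into a new element $c$ turns a function $u$ into the function $u'$ given by

$$u'(S)=u(S),\qquad u'(S+c)=\max\{u(S+a),\,u(S+b)\}\qquad(a,b,c\notin S).$$

It suffices to show that $u'$ is GS whenever $u$ is.

Take $X',Y'$ of finite $u'$-value and $e\in X'\setminus Y'$. Replace $c$, wherever it occurs, by $a$ or $b$ to obtain sets $X,Y$ with $u(X)=u'(X')$ and $u(Y)=u'(Y')$. If this can be done so that $X\cup Y$ omits $a$ or $b$, then (1) for $u$ gives (1) for $u'$. Otherwise, we may assume that $a\in X$ and $b\in Y$. Then $e\neq c$. Since we could not have used $b$ in both sets,

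$$u(X-a+b)+u(Y-b+a)<u(X)+u(Y). \tag{2}$$

Apply (1) to $X,Y,e$ to obtain $f$. If $f\ne b$, then each of the two new sets contains exactly one of $a$ and $b$, and the same $f$ works for $u'$.

If $f=b$, apply (1) again, now to $X-e+b$, $Y+e-b$, and the element $a$. This gives an $f'$, either in $(Y'\setminus X')+e$ or nil, such that

$$u(X)+u(Y)\le u(X-e+b-a+f')+u(Y+e-b+a-f').$$

By (2), we have $f'\ne e$. The right side is therefore at most $u'(X'-e+f')+u'(Y'+e-f')$, and $f'$ works for $u'$. ∎

**Lemma 4.3** (Withdrawal). *Let $X$ be optimal for $\mathcal A$. Form a family $\mathcal D$ from $\mathcal A$ by deleting some offers and narrowing others to nonempty subsets, where narrowing removes no pair of $X$. Then $\mathcal D$ has an optimal set $Z$ such that $|Z|\le|X|$ and $Z$ meets every offer of $\mathcal D$ that $X$ meets.*

*Proof.* Do the narrowing first. It keeps $X$ feasible and creates no new feasible set, so $X$ stays optimal. By induction, it remains to treat the deletion of a single offer $A$.

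If $X$ does not meet $A$, take $Z=X$. Otherwise, let $\mathcal S$ be the set of offers that $X$ meets, so that $\mathcal S$ maximizes $g$. Let $\mathcal T$ maximize $g$ among the subsets of $\mathcal A-A$. By Lemma 4.2, there is a $B$, either in $\mathcal T\setminus\mathcal S$ or nil, such that

$$g(\mathcal S)+g(\mathcal T)\le g(\mathcal S-A+B)+g(\mathcal T+A-B)\le g(\mathcal S-A+B)+g(\mathcal S).$$

Thus, $\mathcal S-A+B$ also maximizes $g$ among the subsets of $\mathcal A-A$. Take for $Z$ any set attaining $g(\mathcal S-A+B)$. ∎

The example in Section 1 shows why narrowing must keep the pairs of $X$.

## 5 Analysis of Generalized Deferred Acceptance

In this section, we express the rounds in terms of offers, show that rejections are final, and prove the theorem.

### 5.1 Rounds as optimal sets

The *offer of a tier* of worker $i$ consists of the pairs $(i,j)$ with $j$ in the tier, together with $(i,\varnothing)$ if the tier is tied with $\varnothing$. Let $\mathcal C(F)$ be the family of offers of the nonempty tiers $F_i$. For $\nu\in\mathcal M(F)$, obtain $\hat\nu$ from $\nu$ by adding $(i,\varnothing)$ for every unmatched worker $i$ whose offer contains that pair.

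**Lemma 5.1.** *The optimal sets for $\mathcal C(F)$ are exactly the sets $\hat\nu$ with $\nu\in\mathcal M^*(F)$.*

*Proof.* Adding a pair $(i,\varnothing)$ increases $w$, so every optimal set has the form $\hat\nu$ with $\nu\in\mathcal M(F)$. A firm with negative value can dismiss all its workers without changing any other firm's set. Hence a matching in which some firm has negative value neither maximizes $w(\hat\nu)$ nor survives the firms' turns, and we may disregard it.

Axiom (1) with $Y=\emptyset$ gives $v_j(S)\le v_j(S-i)+v_j(\{i\})$ for $i\in S$, and iterating gives $v_j(S)<K$. The firms' values are therefore the base-$K$ digits of $v(\hat\nu)$, which is the integer part of $w(\hat\nu)$. Maximizing this part carries out the firms' turns.

The fractional part is $\omega(\hat\nu)$. If the tier of $i_q$ is strictly above $\varnothing$, the $q$th binary digit records whether she is matched. Otherwise, this digit is constant, and she is indifferent among all matchings in $\mathcal M(F)$. Maximizing the fractional part thus carries out the workers' turns. ∎

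### 5.2 Rejections are final

Fix a run of the procedure, with tier profile $F^t$ and matching $\mu_t$ in round $t$. Put

$$\mathcal C_t=\mathcal C(F^t),\qquad X_t=\hat\mu_t,\qquad \mathcal A_t=\mathcal C_1\cup\dots\cup\mathcal C_t .$$

Each $\mathcal A_t$ is a family, since distinct tiers have disjoint offers. An offer is *rejected in round $t$* if it belongs to $\mathcal C_t$ and $X_t$ does not meet it. A worker leaves a tier only when she is unmatched and the tier is strictly above $\varnothing$. Hence every offer in $\mathcal A_t\setminus\mathcal C_t$ was rejected before round $t$.

**Lemma 5.2.** *No optimal set for $\mathcal A_t$ meets an offer rejected in a round $s\le t$. Moreover, $X_t$ is optimal for $\mathcal A_t$.*

*Proof.* Suppose that an optimal set for $\mathcal A_t$ meets $A\in\mathcal C_s$. By Lemma 4.3, some optimal set for $\mathcal C_s$ meets $A$. By Lemmas 4.1 and 5.1, so does $X_s$, and $A$ is not rejected in round $s$.

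It follows that every optimal set for $\mathcal A_t$ is feasible for $\mathcal C_t$, and so has value at most $w(X_t)$. ∎

Let $T$ be the last round and $\mu$ the output. If there is no round, take $T=0$ with $\mathcal A_0$ and $X_0$ empty. We have $\mu(i)\succsim_i\varnothing$ for every $i$, and the stopping rule gives two further facts.

**(a)** The offers of worker $i$ in $\mathcal A_T$ are exactly those of her tiers weakly above $\mu(i)$.

**(b)** The offer of any tier strictly above $\mu(i)$ is rejected in some round, since $i$ is unmatched in the last round that she spends in that tier.

### 5.3 Proof of Theorem 3.1

We keep the notation above for the truthful run. By Lemma 5.2, the set $X=X_T$ is optimal for $\mathcal A_T$.

**Weak stability.** Suppose that $(j,S)$ blocks $\mu$. Obtain $Z$ from $X$ by replacing the pairs of firm $j$ with $S\times\{j\}$. By (b), each new pair lies in a rejected offer, which $X$ does not meet. Hence $Z$ is feasible for $\mathcal A_T$. But

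$$w(Z)\ge v(Z)\ge v(X)+1>w(X),$$

a contradiction.

**Pareto efficiency.** Let $\nu$ be a matching that all workers and firms weakly prefer to $\mu$. Obtain $Z$ from $\nu$ by adding $(i,\varnothing)$ for each worker $i$ who occurs in $X$ and is unmatched in $\nu$. Such a worker has $\mu(i)\sim_i\varnothing$, so her last offer contains $(i,\varnothing)$. Together with (a), this shows that $Z$ is feasible for $\mathcal A_T$.

We have $v(Z)\ge v(X)$ because no firm loses, and $\omega(Z)\ge\omega(X)$ by construction. Hence $Z$ is optimal and $v(Z)=v(X)$, so no firm strictly gains. By Lemma 5.2, $Z$ meets no rejected offer. By (b), no worker strictly gains either.

**Worker WGSP.** Suppose that a nonempty coalition misreports and that all its members strictly prefer the resulting matching $\nu$ to $\mu$. Using the true preferences, let

$$R=\{i\in I:\nu(i)\succ_i\mu(i)\}.$$

This set contains the coalition, so every worker outside $R$ reports truthfully.

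For $i\in R$, the assignment $\nu(i)$ is a firm. By (b), the pair $e_i=(i,\nu(i))$ lies in an offer $A_i$ that is rejected in the truthful run. Let $t$ be the first round by which all the offers $A_i$ have been rejected. Some $A_k$ with $k\in R$ is rejected in round $t$, so worker $k$ does not occur in $X_t$. Consider the family

$$\mathcal D=\{\text{offers in }\mathcal C_t\text{ of workers outside }R\}\ \cup\ \bigl\{\{e_i\}:i\in R\bigr\},$$

which has at most one offer of each worker. We apply Lemma 4.3 once to each run.

*The truthful run.* By Lemma 5.2, $X_t$ is optimal for $\mathcal A_t$ and meets no $A_i$. We obtain $\mathcal D$ from $\mathcal A_t$ by narrowing each $A_i$ to $\{e_i\}$ and deleting offers. Hence $\mathcal D$ has an optimal set $Z$ with $|Z|\le|X_t|$ that contains a pair of every worker outside $R$ who occurs in $X_t$.

*The manipulated run.* Let $\mathcal A'$ be the family of all offers made in this run, and let $X'=\hat\nu$ be its final set. Since $w$ does not depend on the reports, Lemma 5.2 shows that $X'$ is optimal for $\mathcal A'$ with respect to the same $w$. A worker $i\notin R$ is truthful and has $\mu(i)\succsim_i\nu(i)$. By (a) for both runs, her offer in $\mathcal C_t$, if any, belongs to $\mathcal A'$. For $i\in R$, we have $e_i\in X'$. We thus obtain $\mathcal D$ from $\mathcal A'$ by narrowing the offer that contains $e_i$ to $\{e_i\}$ for each $i\in R$ and deleting offers. Hence some optimal set for $\mathcal D$ contains every $e_i$.

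By Lemma 4.1, $Z$ also contains every $e_i$. So $Z$ has a pair of every worker who occurs in $X_t$, and it has a pair of $k$ as well. This gives $|Z|>|X_t|$, a contradiction.

The running time is established in Proposition A.2. ∎

## 6 Concluding Remarks

We have derived the stability, efficiency, and incentive guarantees of generalized deferred acceptance from a single lemma on withdrawing offers. The argument uses the rule $\Psi$ only through $\Psi(F)\in\mathcal M^*(F)$, so these guarantees hold for any choice among the surviving matchings. Kawase and Sato also characterize the outcome as a seller-optimal equilibrium and deduce a lattice structure. Those results go beyond Theorem 3.1, and we do not reprove them.

## References

[1] N. O. Domaniç, C.-K. Lam, and C. G. Plaxton. Strategyproof Pareto-stable mechanisms for two-sided matching with indifferences. arXiv:1703.10598, 2017.

[2] N. O. Domaniç, C.-K. Lam, and C. G. Plaxton. Group strategyproof Pareto-stable marriage with indifferences via the generalized assignment game. arXiv:1707.01496, 2017.

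[3] A. W. M. Dress and W. Wenzel. Valuated matroids. *Advances in Mathematics*, 93, 1992.

[4] S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Mathematics of Operations Research*, 28, 2003.

[5] D. Gale and M. Sotomayor. Some remarks on the stable matching problem. *Discrete Applied Mathematics*, 11, 1985.

[6] J. W. Hatfield and F. Kojima. Group incentive compatibility for matching with contracts. *Games and Economic Behavior*, 67, 2009.

[7] J. W. Hatfield and S. D. Kominers. Hidden substitutes. In *Proceedings of the ACM Conference on Economics and Computation*, 2015.

[8] J. W. Hatfield and P. R. Milgrom. Matching with contracts. *American Economic Review*, 95, 2005.

[9] A. Igarashi, N. Kamiyama, Y. Kawase, W. Suksompong, H. Sumita, and Y. Yokoi. Two-sided fairness in many-to-one matching. arXiv:2509.24111, 2025.

[10] Y. Kawase and R. Sato. A weakly group strategy-proof and Pareto-stable matching mechanism with two-sided indifferences under gross substitutes. arXiv:2610.30807, 2026.

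[11] A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica*, 50, 1982.

[12] Y. Kobayashi, K. Murota, and K. Tanaka. Operations on M-convex functions on jump systems. *SIAM Journal on Discrete Mathematics*, 21, 2007.

[13] F. Kojima, A. Tamura, and M. Yokoo. Designing matching mechanisms under constraints: An approach from discrete convex analysis. *Journal of Economic Theory*, 176, 2018.

[14] K. Murota. Valuated matroid intersection II: Algorithms. *SIAM Journal on Discrete Mathematics*, 9, 1996.

[15] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[16] K. Murota. A stronger multiple exchange property for M$^\natural$-concave functions. arXiv:1706.09222, 2017.

[17] K. Murota and Y. Yokoi. On the lattice structure of stable allocations in a two-sided discrete-concave market. *Mathematics of Operations Research*, 40, 2015.

[18] J. C. Schlegel. The structure of equilibria in trading networks with frictions. *Theoretical Economics*, 17, 2022.

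## Appendix A: Strongly Polynomial Implementation

As in [10], each round is computed by one call to Murota's algorithm, which we use in the following form.

**Theorem A.1** (Murota [14]). *Let $u_1$ and $u_2$ be GS functions on a finite set $V$, both finite at $\emptyset$ and given by value oracles. A maximizer of $u_1+u_2$ can be found in strongly polynomial time.*

The algorithm in [14] is stated for valuated matroids [3], and the form above follows by standard padding. Add $|V|$ dummy elements, and give a set $S$ the value $u_k(S\cap V)$ if $|S|=|V|$ and $-\infty$ otherwise. The padded functions are valuated matroids (see [16, Section 4]), and the dummy elements form a common base.

**Proposition A.2.** *Given value oracles for the $v_j$, generalized deferred acceptance can be run in strongly polynomial time.*

*Proof.* The constant $K$ is computed with $nm$ queries. For a tier profile $F$, let

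$$u_1(X)=2^n w(X)+\sum_{(i_q,j_r)\in X}(m+1-r)(m+1)^{-q}.$$

Let $u_2$ be $0$ on the sets feasible for $\mathcal C(F)$ and $-\infty$ elsewhere. The function $u_1$ is GS because $w$ is. For $u_2$, axiom (1) holds with $f$ the pair of $Y$ in the offer containing $e$, or nil if there is none.

On feasible sets of finite value, $2^nw$ is an integer and the last sum lies in $[0,1)$. The $q$th digit of that sum in base $m+1$ is $m+1-r$ if $i_q$ is at $j_r$, and $0$ if she is unmatched. By Lemma 5.1, the unique maximizer of $u_1+u_2$ is therefore $\hat\nu$ for $\nu=\Psi(F)$.

Theorem A.1 finds this set on a ground set of size $n(m+1)$. Each evaluation of $u_1$ takes $m$ queries, and all numbers have encoding length polynomial in $n$, $m$, and the lengths of the finite oracle values. There are at most $nm$ rounds, which proves the claim. ∎
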